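\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\N{{\mathcal N}}
\def\w{\omega}
\newcommand{\head}[1]{\par\bigskip\underline{\textbf{#1}}\par\smallskip}
\newcommand{\case}[1]{\par\medskip\underline{#1}:}

\begin{document}

\title{On the classification of $3$-nets of degree at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, which can be checked by hand, of Urz\'ua's classification of $(3,q)$-nets over $\C$ for $q\leq 6$, including the dimensions of the moduli spaces and the fields of definition. Pappus' theorem is the only obstruction: it excludes three of the twelve main classes of Latin squares of order six. Of the other nine, two have no real nets and seven have nets over $\Q$.
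\end{abstract}

\maketitle

\section{Introduction.}

We reprove the classification of $(3,q)$-nets in the complex projective plane for $q\leq 6$, due to Urz\'ua \cite{Ur}. Its main case is $q=6$. There, exactly nine of the twelve main classes of Latin squares are realizable. Four of them have moduli of dimension three, five have moduli of dimension two, and two admit no real net. The precise statement is Theorem \ref{main}. The proof in \cite{Ur} encodes a net as a line in $\P^{13}$, and solves $20$ equations in $12$ unknowns for each square. It records the order of the eliminations and their outcome. We replace those eliminations by normal forms which are read off from the subsquares.

Section \ref{s2} contains the tools. The three members of a net lie in a pencil of curves (see \cite{Yu}, \cite{St}), and counting the equations which express this bounds from below the dimension of every component of every moduli space. So for each square we need only an upper bound and one example, and we may ignore most of the incidence equations. The other main tool is that a $2\times2$ subsquare gives a linear relation, once the vectors are suitably scaled.

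In Section \ref{s3} we list the Latin squares and exclude three of them by Pappus' theorem. We also repair an omission: the squares printed as $M_4$ and $M_5$ in the arXiv version of \cite{Ur} are isotopic, so one main class is not examined there. That class is not realizable, and the count of nine stands.

Section \ref{s4} treats the remaining squares. Several of these nets have a longer history. Yuzvinsky \cite{Yu} obtained nets from finite subgroups of cubic curves, Pereira and Yuzvinsky \cite{PY} found the dihedral nets, and Stipins \cite{St} described the families with $q\leq5$. Korchm\'aros, Nagy and Pace \cite{KNP} later classified the nets coming from groups, and Bogya and Nagy \cite{BN} studied degenerate nets of order six by computer algebra. For the squares of order six which do not come from groups, we know of no earlier treatment besides \cite{Ur}. We use none of these classifications. From the literature we take only the number of main classes and three classical pencils of cubics. The quaternion nets of degree eight, also constructed in \cite{Ur}, are a separate result which we do not discuss.

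The proof gives a little more than was stated in \cite{Ur}. All seven real classes of order six are realized over $\Q$, which was shown there for one of them. We also obtain, for $q\leq 6$, the combinatorial characterization of realizable squares asked for at the end of that paper.

We use the same letter for a point of $\P^2$ and for a vector representing it, and $\propto$ means proportional. The pair $(x,y)$ stands for $(x,y,1)$. The line $ab$ has coordinates $a\times b$, and $\w$ is a primitive cube root of unity.

\section{Nets of points in $\P^2$.}\label{s2}

We work in the dual plane, where the lines of a net become points.

\begin{defi}
Let $M$ be a Latin square of order $q\geq2$. A \underline{net} for $M$ consists of $3q$ points $a_i,b_j,c_k\in\P^2$ such that $a_i,b_j,c_k$ are collinear if and only if $M(i,j)=k$. We call $a_ib_j$ a line of symbol $M(i,j)$. The \underline{moduli space} $\N(M)$ is the set of these nets up to projective equivalence.
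\end{defi}

Two points $a_i$ and two points $b_j$ form a projective frame. Fixing it makes $\N(M)$ a quasi-projective variety. Up to isomorphism, it depends only on the main class of $M$, that is, on $M$ up to renaming rows, columns and symbols and permuting these three roles. Reading the vectors as linear forms, we put $A=\prod a_i$, $B=\prod b_j$ and $C=\prod c_k$. The first lemma is a classical residuation argument.

\begin{lem}\label{res}
Suppose that the $q^2$ lines $a_ib_j$ are well defined and distinct, and that for each $k<q$ the lines of symbol $k$ pass through a point $c_k$. Then the same holds for $k=q$, and the resulting points form a net. Moreover, $A,B,C$ satisfy a linear relation with nonzero coefficients.
\end{lem}

\begin{proof}
The point $a_i$ lies on no line $a_{i'}b_j$ with $i'\neq i$. Hence $c_k\neq a_i$, and likewise $c_k\neq b_j$. So $c_k$ lies on just one of the lines through $a_i$, which means that it lies only on the lines of symbol $k$.

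Now read the points as linear forms. On the line $c_1=0$ the forms $A$ and $B$ have the same $q$ zeros, so $A-\lambda B=c_1R$ with $\lambda\neq0$ and $\deg R=q-1$. For $1<k<q$ the form $R$ has $q$ zeros on $c_k=0$, so $c_k$ divides it. Thus $A-\lambda B=c_1\cdots c_{q-1}c_q$ for a nonzero linear form $c_q$, which must vanish at the $q$ remaining common zeros of $A$ and $B$.
\end{proof}

The next observation is taken from \cite[Section 3]{BN}. Together with direct substitution, it verifies all our numerical examples.

\begin{lem}\label{nondeg}
Suppose that the $3q$ points are distinct and that $a_i,b_j,c_{M(i,j)}$ are always collinear. They form a net unless the points of some subsquare of order at least $2$ lie on a line.
\end{lem}

\begin{proof}
If $a_i,b_j,c_k$ lie on a line and $k\neq M(i,j)$, then the rows, columns and symbols whose points lie on that line form a subsquare with at least two symbols.
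\end{proof}

\begin{prop}\label{low}
For $q=2,3,4,5,6$, every component of $\N(M)$ has dimension at least $0,2,3,3,2$ respectively. If $q=6$ and $M$ has a subsquare of order $3$, every component has dimension at least $3$.
\end{prop}

\begin{proof}
Let $Z\subset(\C^3)^{3q}$ be defined by $A+B+C=0$ and the open conditions $\det(a_i,b_j,c_k)\neq0$ for $k\neq M(i,j)$. At the common zero of $a_i$ and $b_j$ some $c_k$ vanishes, and necessarily $k=M(i,j)$. So $Z$ consists of nets, and it maps onto $\N(M)$ by Lemma \ref{res}. The fibers have dimension $8+(3q-2)$, coming from the projective group and the rescalings which multiply $A,B,C$ by a common factor. Hence every component of $\N(M)$ has dimension at least
$$9q-\tbinom{q+2}{2}-(3q+6),$$
which gives the five numbers.

A subsquare of order $3$ in a square of order $6$ splits it into four such blocks. Let $A,A',B,B',C,C'$ now be the cubic forms of the six triples, so that the blocks are $(A,B,C)$, $(A',B',C)$, $(A,B',C')$ and $(A',B,C')$. Using the first three blocks, we can scale so that $A-B=C=B'-A'$ and $C'=A-tB'=B-tA'+(1-t)C$. The fourth block forces $t=1$, since $C$ does not vanish at the common zeros of $A'$ and $B$. So we may define $Z$ instead by the $30$ equations $A-B=C=B'-A'$, $A-B'=C'$, which imply $B-A'=C'$. The count becomes $54-30-(8+13)=3$.
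\end{proof}

An \underline{intercalate} is a subsquare of order $2$. The next lemma is the usual vector proof of Desargues' theorem. Similar collinearity arguments for one-factorizations appear in \cite{GM}.

\begin{lem}\label{int}
Let $O$ be the point of some symbol in a net, and number the columns so that this symbol fills the diagonal. Scale the vectors so that
$$a_i=m_i+O,\qquad b_i=m_i-O.$$
If $i\neq j$ and $M(i,j)=M(j,i)=k$, then $m_i+m_j$ is nonzero and represents $c_k$.
\end{lem}

\begin{proof}
The scaling is possible because $a_i,b_i,O$ are distinct and collinear. The nonzero vector $m_i+m_j=a_i+b_j=a_j+b_i$ lies on two lines of symbol $k$.
\end{proof}

If several $m_i$ span only a plane of $\C^3$, this plane does not contain $O$. The reflection which fixes the plane and negates $O$ then exchanges the corresponding $a_i$ and $b_i$.

\begin{obs}\label{coord}
(\textbf{Coordinates adapted to three symbols}; compare \cite{St}.) Send the points of the first two symbols to infinity, in the vertical and horizontal directions. If the third point is not at infinity, put it at the origin. Then all $a_i,b_j$ lie in $(\C^*)^2$. A cell with the first, second or third symbol says that $a_i$ and $b_j$ have the same $x$, $y$ or $y/x$ respectively. We may still rescale $x$ and $y$.

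If the third point is at infinity, give it the direction $(1,1)$, so that $y-x$ replaces $y/x$. We call this the \underline{additive case}. The equations and normalizations are the same, with the group $(\C,+)$ in place of $\C^*$. The extra symmetry $(x,y)\mapsto(\lambda x,\lambda y)$ removes one parameter.
\end{obs}

\section{Latin squares of order $q\leq6$, and Pappus' theorem.}\label{s3}

\begin{defi}
A \underline{broken subsquare} of $M$ is a $3\times 3$ submatrix which differs from a Latin square of order $3$ in exactly one cell.
\end{defi}

\begin{prop}\label{pappus}
A Latin square with a broken subsquare has no net.
\end{prop}

\begin{proof}
Two of the three symbols occur three times in the submatrix, and the third occurs twice. By Lemma \ref{res} with $q=3$, which is Pappus' theorem, the line of the exceptional cell passes through the point of the third symbol. But that cell carries a different symbol.
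\end{proof}

For $q=2,\ldots,6$ there are $1,1,2,2,12$ main classes \cite{MMM}. For $q\leq5$ they are represented by the cyclic groups, by $(\Z/2)^2$, and by the square with rows
$$N:\qquad 12345\quad 21453\quad 35124\quad 43512\quad 54231.$$
For $q=6$ we use the following squares. A star means that all the intercalates share a row, a column or a symbol. The last two columns distinguish the twelve squares up to main class, so the list is complete.

\begin{center}\small
\begin{tabular}{l|c|c|c}
 & rows & intercalates & subsquare of order $3$\\ \hline
$M_1$ & 123456 234561 345612 456123 561234 612345 & $9$ & yes\\
$M_2$ & 123456 215634 361542 456123 542361 634215 & $27$ & yes\\
$M_3$ & 123456 231564 312645 465213 546321 654132 & $0$ & yes\\
$M_4$ & 123456 214365 345612 436521 561243 652134 & $9$ & no\\
$M_5'$ & 213456 125634 361542 456123 542361 634215 & $19$ & no\\
$M_6$ & 123456 214563 362145 456231 531624 645312 & $4$ & no\\
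$M_7$ & 123456 214365 351642 465123 536214 642531 & $11$ & no\\
$M_8$ & 123456 216534 361245 452163 534612 645321 & $15^*$ & no\\
$M_9$ & 123456 231645 312564 465123 546231 654312 & $9^*$ & yes\\
$M_{10}$ & 123456 216543 351264 462135 534621 645312 & $15$ & no\\
$M_{11}$ & 123456 214563 342615 456231 561324 635142 & $7^*$ & no\\
$M_{12}$ & 123456 215643 354261 462315 546132 631524 & $5^*$ & no
\end{tabular}
\end{center}
\medskip

The squares $M_1$ and $M_2$ are the tables of $\Z/6$ and $S_3$. The squares $M_4$, $M_5'$ and $M_{12}$ have broken subsquares, with both rows and columns in $\{1,3,5\}$, $\{1,5,6\}$ and $\{1,3,4\}$ respectively. So they have no nets.

\begin{obs}
Except for $M_5'$, these are the squares of \cite{Ur}. The square $M_5$ printed there has the first four rows of $M_4$, followed by $562143$ and $651234$. Exchanging these last two rows, and applying $(1\,5\,3)(2\,6\,4)$ to both columns and symbols, turns it into $M_4$.
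\end{obs}

Three of the squares have a common description. Let $\sigma$ be a permutation of $\Z/3$. Define $D_\sigma$, with rows $a_i,a_i'$, columns $b_j,b_j'$ and symbols $c_k,c_s'$ indexed by $\Z/3$, by the cells
$$(a_i,b_j,c_{-i-j}),\quad (a_i',b_j',c_{-i-j}),\quad (a_i,b_{i+s}',c_s'),\quad (a_i',b_{i+\sigma(s)},c_s').$$
Every intercalate contains one $c_k$ and one $c'_s$. The symbol $c_s'$ lies in nine intercalates if $\sigma(s)=s$, and in none otherwise. By the table, $D_\sigma$ is in the class of $M_2$, $M_9$ or $M_3$ for $\sigma(s)=s$, $-s$ or $s+1$ respectively.

For $M_3$, any of the six triples can play the role of $\{c_k\}$. Indeed, label the two blocks containing it as above. In each of the other two blocks, the symbols are the level sets of $j-i$ or of $j+i$, and the second possibility produces an intercalate. So the square is some $D_\sigma$ where $\sigma$ has no fixed point. Negating all indices if necessary, we get $\sigma(s)=s+1$.

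\section{The $(3,q)$-nets with $q\leq6$.}\label{s4}

\begin{teo}\label{main}
Let $M$ be a Latin square of order $2\leq q\leq6$.
\begin{enumerate}
\item It has a net over $\C$ if and only if it has no broken subsquare. This excludes exactly the classes of $M_4$, $M_5'$ and $M_{12}$.
\item For $q=2,3,4,5$ the space $\N(M)$ has pure dimension $0,2,3,3$. It has pure dimension $3$ for $M_1,M_2,M_3,M_9$, and pure dimension $2$ for $M_6,M_7,M_8,M_{10},M_{11}$.
\item The squares $M_2$ and $M_3$ have no nets over $\R$. All the other realizable classes have nets over $\Q$.
\end{enumerate}
\end{teo}

By Propositions \ref{low} and \ref{pappus}, it remains to bound each dimension from above, to exhibit one net in each class, and to exclude real nets for $M_2$ and $M_3$.

\head{$(3,2)$-nets and $(3,3)$-nets.}

For $q=2$ the $a_i,b_j$ form a frame, which determines the $c_k$. For $q=3$ we index by $\Z/3$, with cells $i+j+k=0$.

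\begin{lem}\label{three}
A net of order $3$ has one of the following forms.
\begin{enumerate}
\item[(a)] If the $c_k$ are not collinear, take them as the coordinate points. Then there are $d,p\in(\C^*)^3$ such that $a_i=(d_jp_{j-i})_{j}$ and $b_i=(d_j/p_{i-j})_j$.
\item[(b)] If they are collinear, take $c_k=(1,-\w^k,0)$. Then there are $T\in\C^2$ and $z,w\in\C$ such that $a_i=T+(\w^iz,\w^{-i}w)$ and $b_i=T+(\w^iw,\w^{-i}z)$. The $a_i$ are collinear exactly when $zw=0$, and then the net is not equivalent to a real one.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas satisfy the nine collinearities, and they allow $a_0,a_1$ to be any two points off the lines $c_kc_l$. A net is determined by $a_0,a_1$ and the $c_k$, because $b_j=a_0c_{-j}\cap a_1c_{-j-1}$, and similarly for $a_2$. If $zw=0$, the line of the $a_i$ meets the line of the $c_k$ at $(1,0,0)$ or $(0,1,0)$, whose cross-ratio with $c_0,c_1,c_2$ is not real.
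\end{proof}

We can normalize $d=(1,1,1)$ and $T=0$, so there are at most two parameters. The choice $p=(1,2,3)$ gives a net over $\Q$.

\head{Cyclic nets with $q=4,5,6$.}

Write the square as $M(i,j)=j-i$ on $\Z/q$, and use coordinates adapted to the symbols $0,2,1$. Then $a_j=(u_j,v_j)$ and $b_j=(u_j,v_{j-2})$, and the symbol $1$ says that $u_jv_{j-1}$ is constant. After rescaling,
$$a_j=(u_j,1/u_{j+1}),\qquad b_j=(u_j,1/u_{j-1}),\qquad u_0=1.$$
The point $b_{j+3}$ is the intersection of $a_jc_3$ with the line $y=1/u_{j+2}$. So all $u_j$ are rational functions of $(u_1,u_2,c_3)\in(\C^*)^2\times\P^2$. The condition $u_q=1$ is not an identity: at $(u_1,u_2)=(1,2)$ and $c_3=(0,0)$ the recurrence is $u_{j+3}=u_ju_{j+1}/u_{j+2}$, which gives $1,1,2,\frac12,4,\frac14,8$. Hence there are at most three parameters. The additive case also has at most $4-1=3$.

For existence we follow \cite{Yu}. If $G$ is a subgroup of a smooth cubic and $2P\notin G$, then the cosets $G$, $P+G$, $-P+G$ form a net for $G$. On the smooth members of the pencils
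$$y^2+xy-ty=x^3-tx^2,\qquad y^2+(1-t)xy-ty=x^3-tx^2,$$
the point $(0,0)$ has order $4$ and $5$ respectively \cite{Ku}. On those of $(x+y+z)(xy+yz+zx)=txyz$, the six base points are rational and form a cyclic group, with origin the flex $(1,-1,0)$ \cite{Be}. Take for $P$ a general rational point of the plane, and take the member through it.

\head{The other $(3,4)$-nets and $(3,5)$-nets.}

\case{$(\Z/2)^2$} The moduli space is open in $\P^3$. Apply Lemma \ref{int} to the group table. The sum $\sum m_i$ is a multiple of each of the three points $c_k\neq O$, so it is zero. Conversely, four general vectors with sum zero and a general $O$ give a net, and they may be rational. Up to equivalence, the net is determined by the linear relation among three of the $m_i$ and $O$. (This is the classical description by desmic tetrahedra; see \cite{St}.)

\case{$N$} There are at most three parameters. In coordinates adapted to the symbols $2,3,1$, with $a_1=(1,1)$, their cells give
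$$\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
a_i&(1,1)&(p,py)&(px,p)&(z,y)&(x,w)\\
b_i&(p,p)&(1,y)&(x,1)&(px,w)&(z,py)
\end{array}\qquad\text{with } zw=pxy.$$
These are four parameters, and three in the additive case. The five vectors $a_i\times b_j$ of symbol $4$ add up to $(0,0,F)$, where $F=p(1-x-y)+(p^2-p+1)xy$. So either $F=0$ or these lines are parallel, and both conditions are proper. A rational net is given by $(p,x,y,z)=(-1,-\frac12,-3,2)$, $c_4=(\frac15,-\frac95)$ and $c_5=(\frac13,-\frac13)$.

\head{$(3,6)$-nets with a subsquare of order $3$.}

The square $M_1$ is cyclic. For the other three we use $D_\sigma$.

\case{$M_2$ and $M_9$} The moduli spaces are, respectively, two copies of an open set of $\Af^3$ and an open set of the hypersurface \eqref{m9} in $\Af^1\times\P^3$.

Here $\sigma(0)=0$. Put $O=c_0'$ and scale so that $a_i,b_i'=m_i\pm O$ and $a_j',b_j=n_j\pm O$. By Lemma \ref{int}, $m_i+n_j$ represents $c_{-i-j}$. The identity
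$$(m_0+n_0)+(m_1+n_1)=(m_0+n_1)+(m_1+n_0)$$
shows that the $c_k$ lie on a line. Let $H$ be the perspective collineation with this axis and center $O$ which takes $a_0$ to $b_0'$. It takes $b_j=a_0c_{-j}\cap Ob_j$ to $b_0'c_{-j}\cap Ob_j=a_j'$, and then in the same way $a_i$ to $b_i'$.

Write the first block as in Lemma \ref{three}(b), with $T=0$. Then $H(x,y)=(\lambda x+e,\lambda y+f)$ with $\lambda\ne0$, and $\tau(x,y)=(\w x,\w^2y)$ raises the indices of the $a_i$ and $b_j$ by one. The line joining $P=(x,y)$ to $H\tau P$ is
\begin{equation}\label{line}
\ell(P)=\bigl(-f,\,e,\,\lambda(\w^2-\w)xy\bigr)+x\,(0,\,\lambda\w-1,\,f)+y\,(1-\lambda\w^2,\,0,\,-e).
\end{equation}
The lines $\ell(a_i)$ have symbol $c_1'$. The lines $\ell(b_j)$ have symbol $c_1'$ in $M_9$, and $c_2'$ in $M_2$.

Suppose $zw\neq0$. Since $xy=zw$ at all six points, the $\ell(a_i)$ span the same space as the three vectors in \eqref{line}, and so do the $\ell(b_j)$. Hence the square is $M_9$. The determinant of the three vectors vanishes exactly when
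\begin{equation}\label{m9}
ef=(1+\lambda+\lambda^2)zw.
\end{equation}

Suppose $zw=0$, say $(z,w)=(1,0)$. Then $(e,f)\neq(0,0)$, as otherwise the $a_i$ and $b_i'$ would be collinear. The $\ell(a_i)$ pass through $(e,f,1-\lambda\w)$, and the $\ell(b_j)$ pass through the different point $(e,f,1-\lambda\w^2)$. Hence the square is $M_2$, and there is no equation on $\lambda,e,f$. By Lemma \ref{three}(b), no such net is real.

Conversely, take $z^3\neq w^3$, so that the first block and its image under $H$ are nets. If $zw\neq0$, assume \eqref{m9} with nonzero right side. The computation above, and the same one with $\w^2$ for $\w$, give all the required concurrences. If two points of one hexagon $\{a_i,b_j\}$, $\{a'_i,b'_j\}$ are collinear with a point of the other, then $(e,f)$ lies on one of finitely many lines. These lines cover neither the plane nor the smooth conic \eqref{m9}, so Lemma \ref{res} gives nets for both squares.

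For a rational net of $M_9$, take $\lambda\in\Q^*$, $w=\bar z$, $f=\bar e$ and $e=(1-\lambda\w)z\theta/\bar\theta$, with general $z,\theta\in\Q(\w)$. All the points are then rational in the coordinates $x+y$, $(x-y)/\sqrt{-3}$.

\case{$M_3$} There are at most three parameters, and no net is real. If all six triples are collinear, this follows from Lemma \ref{three}(b): the first block has no moduli, and the second depends on its $T$ and one of its $z,w$. Otherwise, by Section \ref{s3}, we may assume that the $c_k$ are the coordinate points and $\sigma(s)=s+1$. Lemma \ref{three}(a) gives
$$a_i=(p_{j-i})_j,\quad b_i=(1/p_{i-j})_j,\quad a_i'=(d_jr_{j-i})_j,\quad b_i'=(d_j/r_{i-j})_j,$$
where $p_0p_1p_2=r_0r_1r_2=1$. Put $g_m=p_{m+1}/p_m$ and $h_m=r_m/r_{m+1}$. These functions on $\Z/3$ determine $p$ and $r$ up to scalars, and they are not constant because $a_0\ne a_1$ and $a_0'\neq a_1'$. We write $(g*h)(n)=\sum_m g_mh_{n-m}$. Powers of functions are taken pointwise.

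Fix $s$. For a vector $X$ put $\xi_j=d_{j-1}X_j$ and $\eta_j=d_{j+1}X_j$. Expanding the determinants, we find that $X$ lies on the lines $a_ib_{i+s}'$ and on the lines $a_i'b_{i+s+1}$ exactly when
\begin{equation}\label{circ}
U\xi=V\eta\qquad\text{and}\qquad U'\eta=V'\xi .
\end{equation}
Here $U=(u_{j-i})_{i,j}$, and similarly for the others, with
$$u_m=\frac{p_{m+1}}{r_{s-m+1}},\quad v_m=\frac{p_{m-1}}{r_{s-m-1}},\quad u_m'=\frac{r_{m+1}}{p_{s-m-1}},\quad v_m'=\frac{r_{m-1}}{p_{s-m}}.$$
Circulant matrices commute, so \eqref{circ} gives $(UU'-VV')\xi=0$. This is the circulant of $u*u'-v*v'$. That function vanishes at $s$ and $s+1$, and its value at $s-1$ is $(g*h)(s)-(g*h)(s-1)$. So $UU'-VV'$ is this number times a permutation matrix. Taking $X=c_s'$ for each $s$, we conclude that $g*h$ is constant.

Expand $g$ and $h$ in the characters of $\Z/3$. Neither is constant, and no nontrivial character occurs in both. After replacing $\w$ by $\w^2$ if necessary,
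\begin{equation}\label{gh}
g_m=\alpha+\beta\w^m,\qquad h_m=\gamma+\delta\w^{-m},\qquad \alpha^3+\beta^3=\gamma^3+\delta^3=1,\qquad\beta\delta\neq0.
\end{equation}
Up to a common factor, the $g_m$ are the ratios of the coordinates of $a_0$ to those of $a_1$. For a real net they would be real multiples of one number. By \eqref{gh} they form an equilateral triangle, so no net is real.

Next, $\xi=R\eta$ with $R=\diag(d_{j-1}/d_{j+1})$. So the first equation of \eqref{circ} has a nonzero solution exactly when $\det(UR-V)=0$. Since $\det R=\prod u_m=\prod v_m=1$, expansion by columns gives
$$\det(UR-V)=\sum(u_m^3-v_m^3)-\tr(R^{-1})\sum\Bigl(u_m^2v_m-\frac{v_m}{u_m}\Bigr)+\tr(R)\sum\Bigl(u_mv_m^2-\frac{u_m}{v_m}\Bigr).$$
With $J=p^3*r^{-3}$ and $K=g^{-1}*h^{-1}$, the three sums are
$$J(s-1)-J(s+1),\qquad (g*h)(s)-(g*h)(s-1)=0,\qquad K(s+1)-K(s-1).$$
By \eqref{gh},
$$p_m^3=\frac{g_{m-1}}{g_m}=\w^2+\frac{(1-\w^2)\alpha}{g_m},\qquad r_m^{-3}=\frac{h_{m-1}}{h_m}=\w+\frac{(1-\w)\gamma}{h_m}.$$
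Hence $J-3\alpha\gamma K$ is constant, and
$$\det(UR-V)=(\tr R-3\alpha\gamma)\bigl(K(s+1)-K(s-1)\bigr).$$
We have $g_m^{-1}=\alpha^2-\alpha\beta\w^m+\beta^2\w^{-m}$ and $h_m^{-1}=\gamma^2-\gamma\delta\w^{-m}+\delta^2\w^{m}$, so $K$ is constant only when $\alpha=\gamma=0$. That case leaves the two parameters of $d\in\P^2$. Otherwise
\begin{equation}\label{m3}
d_1/d_0+d_2/d_1+d_0/d_2=3\alpha\gamma,
\end{equation}
and each of $g,h,d$ moves on a curve.

Conversely, take general $g,h$ as in \eqref{gh}. The first two blocks are nets, since the $g_m$ are distinct and so are the $h_m$. Each $V$ is invertible, because $\det V=3\w^2-3$ at $(\alpha,\beta,\gamma,\delta)=(0,1,1,0)$. For $d$ on \eqref{m3} the first equation of \eqref{circ} has a nonzero solution. It also solves the second, since $V(U'\eta-V'\xi)=(UU'-VV')\xi=0$. A collinearity mixing the two hexagons puts $d$ on one of finitely many lines or conics. The curve \eqref{m3} is a cubic, smooth for $\alpha\gamma=0$ and hence in general. So a general point of it gives a net, by Lemma \ref{res}.

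\head{$(3,6)$-nets without a subsquare of order $3$.}

\case{$M_7$} The moduli space is open in the surface $xyz=-1$. Scale so that $a_1+b_1+c_1=0$ and $a_i-b_i=c_1$ for $i\geq2$. The vector $b_i-a_1=a_i+b_1$ lies on two lines of symbol $i$, so we take it as $c_i$. Thus the differences of $a_i,b_i,c_i$ do not depend on $i\geq2$. In the basis $\frac12a_2,\frac12b_2,\frac12c_2$ we may write
$$a_i=w_i+(1,-1,-1),\qquad b_i=w_i+(-1,1,-1),\qquad c_i=w_i+(-1,-1,1).$$
Lemma \ref{int}, with $a_1$, $b_1$ and $c_1$ in turn in the role of $O$, gives
$$a_2\propto b_3+c_4\propto b_5+c_6,\qquad b_2\propto a_3+c_5\propto a_4+c_6,\qquad c_2\propto a_3+b_6\propto a_4+b_5.$$
So $w_3+w_4$ and $w_5+w_6$ lie on the first axis, $w_3+w_5$ and $w_4+w_6$ on the second, and $w_3+w_6$ and $w_4+w_5$ on the third. That is,
$$w_3=(x,y,z),\quad w_4=(x,-y,-z),\quad w_5=(-x,y,-z),\quad w_6=(-x,-y,z).$$
Eight cells remain. They are the images of $(a_3,b_4,c_6)$ and $(a_3,b_5,c_4)$ under the Klein group on $\{3,4,5,6\}$, which changes the signs of two of $x,y,z$. Each has determinant $\pm4(1+xyz)$. The point $(x,y,z)=(2,3,-\frac16)$ gives a rational net.

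\case{$M_8$} A net is determined by five points on a line. Put $O=c_1$. Rename the indices $1,2,3,5,6,4$ as $\infty,0,1,2,3,4$, the last five being read in $\Z/5$. Lemma \ref{int} gives
$$c_j\propto m_\infty+m_j\propto m_{j+1}+m_{j-1}\propto m_{j+2}+m_{j-2}.$$
The sum of the six $m_i$ is a multiple of every $c_j$, so it is zero. Hence the vectors $p_j=m_\infty+m_j$ add up to $4m_\infty$, and they determine the $m_i$. The identity
$$(m_\infty+m_0)+(m_1+m_4)=(m_\infty+m_1)+(m_0+m_4)$$
and its shifts show that the five $c_j$ are collinear. So we may take $O=(0,0,1)$ and $p_j=\lambda_j(1,t_j,0)$, with distinct $t_j$. The remaining conditions say that $p_{j+1}+p_{j-1}-p_{j+2}-p_{j-2}$ is a multiple of $p_j$, that is,
$$\sum_k\chi(k-j)(t_k-t_j)\lambda_k=0\qquad(j\in\Z/5),$$
where $\chi$ is the quadratic character modulo $5$. This system is skew-symmetric, and its principal $4\times4$ Pfaffians are $\pm2(t_{j+1}-t_{j-1})(t_{j+2}-t_{j-2})\neq0$. So it has a unique solution up to a scalar, and there are at most $5-3=2$ parameters. The choice $t=(0,1,2,3,5)$ gives a rational net, in which $m_\infty,m_0,\ldots,m_4$ are
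$$(5,11,0),\ (3,-11,0),\ (-13,-19,0),\ (15,29,0),\ (-11,-29,0),\ (1,19,0).$$

\case{$M_{10}$} The nets lie on the surface \eqref{m10} in $\P^5$. Number the rows $1,6,3,2,4,5$ and the columns $1,5,3,2,4,6$ by $0,\ldots,5\in\Z/6$. The symbols $1,5,6$ then fill the cells with $j-i=0,1,-1$. Any other cell has symbol $2,4,3$ according as $i+j\equiv0,1,2\pmod 3$. Apply Lemma \ref{int} with $O=c_1$. The identities
\begin{gather*}
(m_0+m_2)+(m_3+m_5)=(m_0+m_3)+(m_2+m_5),\\
2m_i=(m_i+m_{i+2})+(m_i+m_{i+4})-(m_{i+2}+m_{i+4})
\end{gather*}
put $c_2,c_3,c_4$, and then all the $m_i$, in a plane of $\C^3$. So a reflection fixes $c_2,c_3,c_4$ and exchanges $a_i$ with $b_i$, and hence $c_5$ with $c_6$. Make $c_5$ and $c_6$ the horizontal and vertical directions, and make the reflection $(x,y)\mapsto(y,x)$. Then
$$a_i=(s_i,s_{i+1}),\qquad b_i=(s_{i+1},s_i)$$
for six numbers $s_i$, defined up to an affine change. Put $d_i=s_{i+1}-s_i\neq0$.

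The point $(t,t)$ lies on $a_ib_j$ exactly when $(s_i-t)(s_j-t)=(s_{i+1}-t)(s_{j+1}-t)$. This condition is linear in $t$, and we allow $t=\infty$. For the pairs $\{0,3\},\{1,5\},\{2,4\}$ of symbol $2$, it says that $c_2$ is collinear with any two of the points $(s_0,s_1)$, $(s_5,s_2)$, $(s_4,s_3)$. Since $c_2\neq a_0$, these three points are collinear, which means $d_1d_4=d_2d_5$. Shifting the indices, we obtain
\begin{equation}\label{m10}
d_0+\cdots+d_5=0,\qquad d_0d_3=d_1d_4=d_2d_5.
\end{equation}
With all $d_i\neq0$, this is a hypersurface in a torus of dimension three. A rational net is given by $s=(0,15,20,26,22,10)$, with $t=30,\frac{130}{7},50$ for $c_2,c_3,c_4$.

\case{$M_{11}$} The nets lie on the surface \eqref{m11}. Lemma \ref{int}, with $O=c_2$ and the indices $3,\ldots,6$, gives
\begin{gather*}
c_3\propto m_4+m_5,\quad c_4\propto m_5+m_6,\quad c_5\propto m_6+m_3,\quad c_6\propto m_3+m_4,\\
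c_1\propto m_3+m_5\propto m_4+m_6.
\end{gather*}
For these indices, $a_1$ lies on the lines $b_ic_i$, and $b_1$ on the lines $a_ic_i$. If the four $m_i$ spanned only a plane, the reflection would exchange $a_1$ and $b_1$. Then $a_1,b_1,c_2$ would be collinear, which they are not. So the $m_i$ span $\C^3$. Their sum $S$ is nonzero, since $c_4\neq c_6$. In the basis $\frac12(m_3-m_5)$, $\frac12(m_4-m_6)$, $\frac12S$ we have
\begin{gather*}
m_3,m_5=(\pm1,0,\lambda),\qquad m_4,m_6=(0,\pm1,\mu),\qquad\lambda+\mu=1,\\
c_3=(-1,1,1),\quad c_4=(-1,-1,1),\quad c_5=(1,-1,1),\quad c_6=(1,1,1).
\end{gather*}
Write $O=(x,y,z)$ and $\ell_i=(m_i-O)\times c_i$. The vectors $\frac12(\ell_3+\ell_5)$, $\frac12(\ell_3-\ell_5)$, $\frac12(\ell_4-\ell_6)$ all vanish on $a_1$, so
$$0=\det\begin{pmatrix}-y&x&1\\ z-\lambda&z-\lambda-1&-x-y\\ 1+\mu-z&z-\mu&x-y\end{pmatrix}=2\bigl((z-1)^2+\lambda\mu-\mu x^2-\lambda y^2\bigr).$$
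The point $b_1$ gives the same equation with $-O$ in place of $O$. Therefore
\begin{equation}\label{m11}
z=0,\qquad\mu x^2+\lambda y^2=1+\lambda\mu,\qquad\lambda+\mu=1.
\end{equation}
A rational net is given by $\lambda=2$, $O=(17,12,0)$, $a_1,b_1=(7,5,\mp1)$ and $a_2,b_2=(41,29,\pm1)$.

\case{$M_6$} There are at most two parameters. In coordinates adapted to the symbols $5,1,2$, their cells give, after rescaling,
$$\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
a_i&(1,y)&(pt,py)&(x,t)&(p,1)&(t,tr)&(rx,r)\\
b_i&(t,y)&(p,py)&(rx,tr)&(pt,t)&(1,r)&(x,1)
\end{array}$$
Here $t\neq1$, since $a_1\neq b_1$. Put $\ell_{ij}=a_i\times b_j$. The point $c_4$ lies on $\ell_{14}+\ell_{41}$, $\ell_{35}+\ell_{56}$ and $\ell_{23}+\ell_{62}$. These are $1-t$ times
\begin{equation}\label{sums}
(1,\,-p-1,\,py),\qquad(-r-1,\,1,\,rx),\qquad\bigl(r,\,p,\,-pr(t+1)\bigr).
\end{equation}

Suppose that $c_4=(X,Y)$ is a finite point. Then $py=(p+1)Y-X$, $rx=(r+1)X-Y$ and $t=X/p+Y/r-1$. The line $\ell_{41}=(1-y,\,t-p,\,py-t)$ now gives
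$$\frac{X(X-1)}{p}+\frac{Y(Y-1)}{r}=XY-1.$$
This threefold is irreducible, since its equation is linear in $1/p$ with coprime coefficients. The lines $\ell_{16},\ell_{54},\ell_{25}$ of symbol $6$ are not concurrent on all of it: at $(X,Y,p,r)=(0,2,1,-2)$ the first two are distinct vertical lines, and the third is not vertical. So their determinant cuts out a surface, which contains these nets.

If $c_4=(X,Y,0)$, then $XY\neq0$, and \eqref{sums} determines $c_4$ and $r$ from $p$. Then $\ell_{41}$ and $\ell_{35}=(t-r,\,1-x,\,rx-t)$ determine $y$ and $x$ from $p$ and $t$.

In the additive case the three sums are $-t\neq0$ times $(1,-2,y)$, $(-2,1,x)$ and $(1,1,-p-t-r)$. So $c_4=(X,Y)$ is finite, and $x,y,t$ are linear forms in $X,Y,p,r$. The line $\ell_{41}=(-y,\,t-p,\,py)$ gives $X^2-XY+Y^2=pX+rY$, a surface in $\P^3$.

Finally, a rational net is given by $(p,t,r,x,y)=(\frac76,2,\frac29,-3,\frac{26}{21})$ in the table above, with
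$$c_3=(\tfrac{41}{33},\tfrac{134}{99}),\qquad c_4=(0,\tfrac23),\qquad c_6=(\tfrac{59}{27},\tfrac{106}{81}).$$
This completes the proof of Theorem \ref{main}. \qed

\bigskip
The criterion in part (1) fails for $q=8$: the table of $(\Z/2)^3$ has no broken subsquare, but it has no net over $\C$ \cite{Yu}. For $q=7$ the count in Proposition \ref{low} gives $0$, which suggests looking for rigid nets.

\begin{question}
Which Latin squares of order $7$ without broken subsquares have nets in $\P^2_{\C}$, and are any of these nets rigid?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\P^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris \textbf{294} (1982), 657--660.

\bibitem{BN} N. Bogya and G. P. Nagy, \emph{Light dual multinets of order six in the projective plane}, arXiv:1810.00416.

\bibitem{GM} M. Giulietti and E. Montanucci, \emph{On hyperfocused arcs in $PG(2,q)$}, arXiv:math/0601488.

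\bibitem{KNP} G. Korchm\'aros, G. P. Nagy and N. Pace, \emph{$3$-nets realizing a group in a projective plane}, arXiv:1104.4439.

\bibitem{Ku} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem{MMM} B. D. McKay, A. Meynert and W. Myrvold, \emph{Small Latin squares, quasigroups, and loops}, J. Combin. Des. \textbf{15} (2007), 98--119.

\bibitem{PY} J. V. Pereira and S. Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, Adv. Math. \textbf{219} (2008), 672--688.

\bibitem{St} J. Stipins, \emph{Old and new examples of $k$-nets in $\P^2$}, arXiv:math/0701046.

\bibitem{Ur} G. Urz\'ua, \emph{On line arrangements with applications to $3$-nets}, arXiv:0704.0469.

\bibitem{Yu} S. Yuzvinsky, \emph{Realization of finite abelian groups by nets in $\P^2$}, Compos. Math. \textbf{140} (2004), 1614--1624.

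\end{thebibliography}

\end{document}
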